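\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,proof,graphicx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\G}{\ensuremath{\mathcal G}}
\newcommand{\Gw}{\ensuremath{\mathcal G_w}}
\newcommand{\Gm}{\ensuremath{\mathcal G^-}}
\newcommand{\N}{\ensuremath{\mathcal N}}
\newcommand{\Nw}{\ensuremath{\mathcal N^\omega}}
\newcommand{\Hb}{\ensuremath{\mathcal H}}
\newcommand{\D}{\mathcal D}
\newcommand{\new}{\reflectbox{\ensuremath{\mathsf N}}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ent}{\mathrel{{:}-}}
\newcommand{\fr}{\mathrel{\#}}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\cas}[1]{\{\!|#1|\!\}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\p}[1]{\mathit{#1}}
\newcommand{\at}{\mathbin{@}}

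\title{Relating Reasoning in Nominal Logic\\ and Higher-order Abstract Syntax}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gacek translated $\alpha$Prolog into the logic programming fragment of
the logic \G{} and showed that the same goals are provable on both
sides. We extend this correspondence from executing specifications to
reasoning about them, and we make it run in both directions. Our
translations cover arbitrary first-order formulas and inductive and
coinductive definitions. We assume that terms are finite and that a
fixed library of Horn clauses is present. For weak higher-order
abstract syntax, \G{} then proves exactly the theorems of Pitts's
nominal logic with free constructors and structural induction. When
proofs may use all simple types, \G{} proves exactly the theorems of
that logic with an $\omega$-rule, for both weak and full higher-order
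abstract syntax. The $\omega$-rule cannot be avoided by any computable
translation, because provability in \G{} is $\Pi^1_1$-complete. For
logic programs we obtain translations of linear size in both
directions, including one from full higher-order abstract syntax into
ordinary $\alpha$Prolog.
\end{abstract}

\section{Introduction}

Syntax with binding can be described with the names, swappings and
$\new$-quantifier of nominal logic \cite{pitts}, or with the
$\lambda$-terms and $\nabla$-quantifier of the logic \G{} \cite{gmn},
on which the Abella prover is based. Gacek \cite{gacek} connected the
two at the level of specifications. He translated $\alpha$Prolog
programs \cite{cu} into definitions of a fragment \Gm{} of \G{}, with at
most a quadratic increase in size, and proved that a goal is derivable
if and only if its translation is. He suggested that a reverse
translation should exist for weak higher-order abstract syntax. He also
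asked whether full higher-order abstract syntax could be translated into
a traditional nominal logic, one without $\lambda$-terms.

Goals contain neither implication nor universal quantification, and
their proofs use neither case analysis nor induction. Most statements
that one wants to prove about a specification are therefore not goals.
For example, if $\p{tc}$ is a typing relation, then strengthening is the
nominal formula
\[
\forall G,E,S,T,a.\ a\fr E\land \p{tc}(\p{bind}(a,S,G),E,T)\supset
\p{tc}(G,E,T).
\]
Its counterpart in \G{} is
\[
\forall G,E,S,T,a.\ \p{fresh}\ a\ E\land \p{tc}\ (\p{bind}\ a\ S\ G)\ E\ T
\supset \p{tc}\ G\ E\ T.
\]
The two formulas look alike, but the means available for proving them
do not. Nominal logic has first-order axioms about swapping, whereas
\G{} analyzes an assumption by considering all of its higher-order
unifiers.

We determine exactly how these means compare. Let \N{} be intuitionistic
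nominal logic with free constructors, structural induction and
(co)inductive definitions, and let \Nw{} be \N{} with an $\omega$-rule.
We define a translation $\Phi$ into \G{} and a translation $\Psi$ back,
which are mutually inverse up to provable equivalence. The definitions
are assumed to include a fixed library of Horn clauses. On the side of
\G{} we assume one sentence $\Phi W$, which says that every term has
finite height. We prove the following.
\begin{enumerate}
\item For weak higher-order abstract syntax, $A$ is a theorem of \N{}
if and only if $\Phi W\vdash\Phi A$ is derivable in the corresponding
fragment of \G{} (Theorem~\ref{thm:weak}).
\item For every signature, $A$ is a theorem of \Nw{} if and only if
$\Phi W\vdash\Phi A$ is derivable in \G{} (Theorem~\ref{thm:full}). In
particular \G{} is sound and complete for all first-order properties of
the least Herbrand model of an $\alpha$Prolog program, and \G{} has no
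faithful computable translation into a recursively enumerable logic
(Corollary~\ref{cor:herbrand}).
\item $\alpha$Prolog and \Gm{} translate faithfully into each other with
linear overhead, even for full higher-order abstract syntax
(Theorem~\ref{thm:lp}). Neither $\Phi W$ nor the $\omega$-rule is needed
here.
\end{enumerate}

Several earlier translations go beyond Horn clauses. Gabbay and Cheney
\cite{gc} interpret $FO\lambda^\nabla$ in a nominal logic, and Cheney
\cite{cheney05} makes the interpretation complete, but their target
contains $\lambda$-terms. Miculan, Scagnetto and Honsell \cite{msh}
translate intuitionistic nominal logic soundly into the Theory of
Contexts, which proves strictly more. Dowek and Gabbay \cite{dg} give a
sound and complete translation of permissive-nominal logic into
higher-order logic after removing equivariance. We know of no earlier
two-way correspondence that covers equivariance, case analysis and
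induction.

Sections~\ref{sec:nom} and~\ref{sec:g} present the two logics.
Section~\ref{sec:trans} gives the translations and proves them correct,
Section~\ref{sec:lp} treats logic programs, and Section~\ref{sec:conc}
concludes.

\section{Nominal Logic}
\label{sec:nom}

\subsection{Syntax}

One notion of signature will serve both logics. A \emph{signature} has
finitely many base types $\beta$, finitely many \emph{nominal types}
$\sigma$, and finitely many simply typed constants. The
\emph{admissible} types are
\[
\tau ::= \beta\mid\sigma\to\tau .
\]
Nominal types, and the argument types of constants and predicates, must
be admissible. This can always be arranged by declaring more types
nominal. The \emph{core} types are the base types, the nominal types
and the argument types of constants, closed under passing from
$\sigma\to\tau$ to $\tau$. There are finitely many of them.

The \emph{target} of $\tau_1\to\dots\to\tau_n\to\beta$ is $\beta$. A
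signature is \emph{weak} if each nominal type is a base type which is
the target of no constant. The usual full encoding of $\lambda$-terms,
with $\p{lam}:(\p{tm}\to\p{tm})\to\p{tm}$ and $\p{tm}$ nominal, is not
weak. We add to every signature two new base types: $\p{nat}$, with
constants $\mathsf z$ and $\mathsf s$, and $\p{list}$, with $\p{nil}$
and $\p{cons}_\sigma:\sigma\to\p{list}\to\p{list}$.

In nominal logic, the sorts are the admissible types together with a
name sort $\nu_\sigma$ for each $\sigma$. We read $\sigma\to\tau$ as the
abstraction sort $\ab{\nu_\sigma}\tau$. The \emph{constructors} are the
constants and, for each nominal type
$\sigma=\sigma_1\to\dots\to\sigma_k\to\beta$, a symbol
\[
\p{var}_\sigma:\nu_\sigma\times\sigma_1\times\dots\times\sigma_k\to\beta .
\]
Terms are built from variables by constructors, swapping $(a\ b)\cdot t$
and abstraction $\ab at$. Formulas are built from $p(\vec t)$, $t=u$ and
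$a\fr t$ by $\top,\bot,\land,\lor,\supset,\forall,\exists$ and $\new$.
The letters $a,b$ denote variables of name sort. For a weak signature
the axioms below make $\p{var}_\sigma$ a bijection, and we identify
$\nu_\sigma$ with $\sigma$. The usual signatures of nominal logic and
$\alpha$Prolog arise in this way.

A \emph{ground term} is built from name variables by constructors and
abstraction. Read nominal constants and bound variables as names,
$\lambda$ as abstraction, and $a\,\vec t$ as $\p{var}(a,\vec t)$. This
identifies the closed $\beta\eta$-long normal $\lambda$-terms of
admissible type with the ground terms up to $\alpha$-equivalence. Here
and below, closed terms may contain nominal constants. We call the
resulting Herbrand structure \Hb. A name $a$ gives the element
$\eta(a)=\ab{\vec b}\p{var}(a,\eta(b_1),\dots,\eta(b_k))$, where
$a,\vec b$ are distinct. The relation $x=\eta(a)$ is expressed by a fixed
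formula built from $=$, $\#$, $\land$ and $\exists$.

\subsection{Axioms and definitions}

The theory \N{} is based on intuitionistic first-order logic with
equality, with possibly empty sorts. It has Pitts's axioms
\cite{pitts}, with equality of names decidable as in \cite{cheney16}:
\begin{gather*}
(a\ a)\cdot x=x\qquad (a\ b)\cdot(a\ b)\cdot x=x\qquad (a\ b)\cdot a=b\\
a\fr x\land b\fr x\supset(a\ b)\cdot x=x\qquad \neg(a\fr a)\qquad
a=b\lor a\fr b\qquad\exists a.\ a\fr\vec x\\
\ab ax=\ab by\equiv(a=b\land x=y)\lor(b\fr x\land y=(a\ b)\cdot x)\qquad
\exists a,x.\ y=\ab ax\\
(\new a.A)\equiv\exists a.\ a\fr\vec x\land A\qquad
(\vec x\text{ the free variables of }\new a.A).
\end{gather*}
Moreover, names of different sorts are fresh for each other, and swapping
commutes with all function symbols and preserves all relations. We add
three groups of axioms.

\emph{Freeness.} Constructors are injective and have disjoint ranges.

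\emph{Structural induction.} Take a formula $P_\tau(x)$, possibly with
parameters, for each core type. If these formulas are preserved by every
constructor (with no hypothesis on the name argument of $\p{var}$) and
by abstraction, then they hold everywhere.

\emph{Definitions.} A set $\D$ of definitions is a sequence of finite
blocks of clauses $p_i(\vec x)\triangleq A_i$. Each block is marked
plain, inductive or coinductive. A body may mention undefined predicates
and predicates of earlier blocks. It may mention predicates of its own
block only outside the left sides of implications. Each block
contributes the axioms $p_i(\vec x)\equiv A_i$. For all formulas
$\vec S$, possibly with parameters, an inductive block also contributes
\[
\textstyle\bigwedge_i\forall\vec x.(A_i[\vec S/\vec p]\supset S_i)\ \supset\
\bigwedge_i\forall\vec x.(p_i(\vec x)\supset S_i),
\]
and a coinductive block contributes the same scheme with the inner
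implications reversed. Horn clauses are read as inductive blocks in the
usual way.

We use the standard consequences of these axioms freely. Every formula
is equivariant. A name is fresh for a constructor term exactly when it is
fresh for the arguments, and $a\fr\ab bx\equiv(a=b\lor a\fr x)$. The
\emph{some/any property} says that $(\new a.A)\equiv A$ whenever $a$ is
fresh for the other free variables. It follows that $\new$ commutes with
the propositional connectives. In the abstraction case of a structural
induction we may use the hypothesis for every representation $\ab ax$
of the given element, and so choose $a$ fresh. To justify this, apply the
scheme to the equivariant formula saying that $P_\tau(x)$ holds for all
parameters for which the induction steps hold.

We assume throughout that $\D$ contains the following \emph{library}.
The predicate $\p{ht}(x,n)$ bounds the height of $x$. The predicate
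$\p{ap}(f,u,r)$ computes the normal form $r$ of $f\,u$ by hereditary
substitution \cite{clf}. Below, $c$ ranges over constants.
\begin{align*}
\p{ht}(c(\vec x),\mathsf s\,n)&\ent\textstyle\bigwedge_i\p{ht}(x_i,n)\\
\p{ht}(\p{var}(a,\vec x),\mathsf s\,n)&\ent\textstyle\bigwedge_i\p{ht}(x_i,n)\\
\p{ht}(\ab ax,n)&\ent\p{ht}(x,n)\\[3pt]
\p{ap}(\ab a\ab bx,u,\ab by)&\ent b\fr a\land b\fr u\land\p{ap}(\ab ax,u,y)\\
\p{ap}(\ab ac(\vec x),u,c(\vec y))&\ent\textstyle\bigwedge_i\p{ap}(\ab ax_i,u,y_i)\\
\p{ap}(\ab a\p{var}(b,\vec x),u,\p{var}(b,\vec y))&\ent\textstyle
 a\fr b\land\bigwedge_i\p{ap}(\ab ax_i,u,y_i)\\
\p{ap}(\ab a\p{var}(a,\vec x),r_0,r_k)&\ent\textstyle
 \bigwedge_{i=1}^k\big(\p{ap}(\ab ax_i,r_0,y_i)\land\p{ap}(r_{i-1},y_i,r_i)\big)
\end{align*}
There is one predicate for each choice of admissible types. The
predicates $\p{ht}$ at core types form one inductive block, and the
predicates $\p{ap}$ with core result type form another. The rest are
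defined without recursion from those at smaller types. The library also
contains the coding predicates of Section~\ref{sec:omega}. Let
\[
W=\textstyle\bigwedge_\beta\forall x{:}\beta.\ \exists n.\ \p{ht}(x,n).
\]

\begin{lemma}\label{lem:lib}
Over the other axioms, structural induction is equivalent to $W$.
Moreover, \N{} proves that $\p{ap}$ is the graph of a total function,
which we write $f\at u$.
\end{lemma}
\begin{proof}
The formulas $P_\tau$ of a structural induction are invariants for
$\p{ht}$, so $W$ implies the scheme. For the converse, let
$m\sqsubseteq n$ say that $\p{ht}(x,m)$ implies $\p{ht}(x,n)$ at every
core type. Unfolding gives $\mathsf z\sqsubseteq n$ and
$m\sqsubseteq n\supset\mathsf s\,m\sqsubseteq\mathsf s\,n$. By induction
on $\p{nat}$, the relation $\sqsubseteq$ is total and
$n\sqsubseteq\mathsf s\,n$. Thus finitely many bounds have a common
bound, and $W$ follows by structural induction.

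We prove that there is a unique $r$ with $\p{ap}(\ab ax,u,r)$ by an
external induction on the type $\sigma$ of $u$ and a structural
induction on $x$. The calls $\p{ap}(r_{i-1},y_i,r_i)$ are at smaller
types, and the other calls are on subterms of $x$. By freeness and
decidable equality of names, exactly one clause applies. By
equivariance, its result does not depend on the representatives chosen
for the abstractions.
\end{proof}

\subsection{The $\omega$-rule}
\label{sec:omega}

Let $\vec t$ be elements of \Hb, with names for the variables of name
sort. The \emph{ground instance} $A\ab{\vec t}$ of $A(\vec x)$ is the
sentence $\new\vec a.A[\vec t/\vec x]$, where $\vec a$ lists all names,
free or bound, in ground terms representing $\vec t$. The theory \Nw{}
extends \N{} with the rule that infers $\forall\vec x.A$ from all ground
instances of $A$.

The sentences of \Nw{} modulo provable equivalence form a Heyting
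algebra $\mathcal L$. Taking ground instances commutes with the
propositional connectives and is unaffected by permuting $\vec t$. Also
$(\new a.A)\ab{\vec t}=A\ab{c,\vec t}$ for any name $c$ fresh for
$\vec t$. Finally, in $\mathcal L$,
\begin{equation}\label{eq:inf}
(\forall x.A)\ab{\vec t}=\inf_u A\ab{u,\vec t},\qquad
(\exists x.A)\ab{\vec t}=\sup_u A\ab{u,\vec t}.
\end{equation}
Indeed, if $C$ is a lower bound of the $A\ab{u,\vec t}$, the
$\omega$-rule proves
$\forall\vec a,x.\ C\land\p{distinct}(\vec a)\supset A(x,\vec t)$.
The argument for $\exists$ is dual.

Call a formula \emph{decided} if \Nw{} proves those of its ground
instances that are true in \Hb{} and refutes the others. Equality and
freshness are decided, by freeness and the axioms for abstraction. By
\eqref{eq:inf}, decided formulas are closed under all connectives and
quantifiers.

Enumerate the names as $c_0,c_1,\dots$, and number the ground terms using
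polynomial pairing, so that a term has a larger number than its
subterms. The remaining library predicates are given by the evident Horn
clauses. They are addition, multiplication, lookup in a list, and the
following two.
\begin{itemize}
\item $\p{names}(l)$ says that $l$ is a list $\eta(a_0),\dots,\eta(a_m)$
with the $a_i$ distinct.
\item $\p{dec}(e,l,y)$ says that $y$ is the ground term numbered $e$ with
each $c_i$, free or bound, replaced by $a_i$. It has one clause for each
constructor and one for abstraction.
\end{itemize}
Each of these predicates recurses on a decreasing argument, so it is
decided by induction on that argument. Hence every arithmetical relation
is defined by a decided formula. So is
\[
\p{code}(\vec e,\vec y)=\exists l.\ \p{names}(l)\land
\textstyle\bigwedge_i\p{dec}(e_i,l,y_i).
\]
Fix a computable numbering $\gn t$ of the closed normal $\lambda$-terms
of all simple types. At admissible types, let $\gn t$ be the number of a
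ground term representing $t$. Then $\p{code}(\gn{\vec t},\vec y)$ is true
exactly when $\vec y=\pi.\vec t$ for some permutation $\pi$ of names.

\section{The Logic \G}
\label{sec:g}

We follow Gacek, Miller and Nadathur \cite{gmn}, allowing mutual
recursion as Abella does. Terms are simply typed $\lambda$-terms modulo
$\beta\eta$. There are infinitely many nominal constants of each nominal
type, and $\nabla$ is used at these types only. The nominal constants in
$B$ form its support $\supp(B)$, and $B$ is \emph{nominal-free} if this
is empty. For distinct nominal constants $\vec c$, the term
$\lambda\vec c.t$ abstracts their occurrences in $t$.

A \emph{nominal abstraction} $\vec s\unrhd\vec t$ of degree $n$
\emph{holds} if there are distinct nominal constants $c_1,\dots,c_n$
with $s_i=\lambda\vec c.t_i$ for every $i$. Equality is the case $n=0$.
Lists of terms abbreviate the use of a tupling constant whose target
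type is used for nothing else.

We write $B[\theta]$ for ordinary substitution. We write $B\cas\theta$
for the result of first renaming the nominal constants of $B$ away from
those of $\theta$ and then substituting. A \emph{solution} of
$\vec s\unrhd\vec t$ is a $\theta$ such that
$(\vec s\unrhd\vec t)\cas\theta$ holds.

A sequent $\Sigma:\Gamma\vdash C$ has eigenvariables $\Sigma$, which we
often omit. The rules are those of intuitionistic sequent calculus with
cut, modified and extended as follows.
\begin{itemize}
\item The initial sequents are $\Gamma,B\vdash\pi.B$, for any
permutation $\pi$ of nominal constants.
\item The rules $\forall\mathcal R$ and $\exists\mathcal L$ instantiate
the bound variable with $h\,\vec c$, where $h$ is a new eigenvariable and
$\vec c$ lists the support of the principal formula. The witnesses in
$\forall\mathcal L$ and $\exists\mathcal R$ may contain any nominal
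constants.
\item On either side, $\nabla x.B$ is replaced by $B[c/x]$ with
$c\notin\supp(B)$.
\item The rule ${\unrhd}\mathcal R$ proves any nominal abstraction that
holds. The left rule is
\[
\infer[{\unrhd}\mathcal L.]{\Sigma:\Gamma,\vec s\unrhd\vec t\vdash C}
{\{\Sigma\theta:\Gamma\cas\theta\vdash C\cas\theta\mid
\theta\text{ is a solution of }\vec s\unrhd\vec t\,\}}
\]
Here $\Sigma\theta$ consists of the free variables of the terms
$x\theta$ for $x\in\Sigma$.
\item Definitions $p_i\,\vec x\triangleq B_i$ are nominal-free and are
arranged in blocks as before. Defined atoms may be unfolded on either
side. Let $\vec S$ be closed and nominal-free. For an inductive block,
$p_j\,\vec t$ may be replaced by $S_j\,\vec t$ on the left, given the
additional premises $\vec x:B_i[\vec S/\vec p]\vdash S_i\,\vec x$. For a
coinductive block it may be replaced on the right, given
$\vec x:S_i\,\vec x\vdash B_i[\vec S/\vec p]$.
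\end{itemize}
Derivations are well-founded trees and may be infinitely branching. For
a weak signature, \Gw{} is the fragment in which all variables and all
nominal abstractions have admissible types. The next two lemmas hold in
both \G{} and \Gw.

A formula is \emph{coherent} if it is nominal-free and built from
$\unrhd,\top,\bot,\land,\lor,\exists$. An instance of it, which may
contain eigenvariables, is \emph{true} if it can be proved by right
rules alone.

\begin{lemma}\label{lem:inst}
Let $\Gamma,C$ be nominal-free and $P$ coherent. If
$\Gamma[\theta]\vdash C[\theta]$ is derivable whenever $P[\theta]$ is
true, then $\Gamma,P\vdash C$ is derivable.
\end{lemma}
\begin{proof}
Decompose $P$ into nominal abstractions by left rules, and apply
${\unrhd}\mathcal L$ to each in turn. At each application, rename the
nominal constants of all formulas by the same permutation. Every
resulting sequent is then an ordinary instance of $\Gamma\vdash C$ under
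one substitution $\theta$. A nominal abstraction that holds continues to
hold under permutations and under substitutions that avoid its support.
So $P[\theta]$ is true.
\end{proof}

In particular, an implication between coherent formulas is provable if it
is true under all substitutions. The lemma also gives the usual laws of
equality. We use the abbreviations
\[
\p{name}\ a=(\lambda z.z\unrhd a),\qquad
\p{abst}\ a\ x\ y=\big((\lambda z.z,\,y)\unrhd(a,\,x)\big),\qquad
\p{fresh}\ a\ x=\p{abst}\ a\ x\ (\lambda z.x).
\]
Thus $\p{abst}\ a\ x\ y$ holds when $a$ is a nominal constant and
$y=\lambda a.x$.

\begin{lemma}\label{lem:gax}
(1) If $B$ is nominal-free with free variables among $a,\vec x$, then
$\nabla a.B$ is provably equivalent to
$\exists a.\ \p{name}\ a\land\bigwedge_i\p{fresh}\ a\ x_i\land B$.
(2) The axioms for definitions in Section~\ref{sec:nom}, read in \G{}
with nominal-free $\vec S$, are provable. Conversely, they yield the
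rules for definitions by cut.
\end{lemma}
\begin{proof}
(1) From left to right, use the constant introduced by
$\nabla\mathcal L$ as the witness. From right to left, use
Lemma~\ref{lem:inst}. In each instance $a$ is a nominal constant absent
from $\vec x$, so it may be used for $\nabla\mathcal R$.

(2) Only the parameters $\vec y$ of $\vec S$ need attention. Let
$H(\vec y)$ be the antecedent of the scheme. Use the invariants
$\forall\vec y.H\supset S_i$ for induction and
$\exists\vec y.H\land S_i$ for coinduction. The premises follow because
the bodies are monotone in $\vec p$. The converse is immediate.
\end{proof}

\section{The Translations}
\label{sec:trans}

To define $\Phi$, first flatten the nominal formula by naming every
subterm of an atom with an existential quantifier. Give variables of sort
$\nu_\sigma$ the type $\sigma$. Then translate as follows, leaving the
other atoms, connectives and quantifiers unchanged.
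\begin{align*}
\Phi(y=c(\vec x))&=(y=c\,\vec x)&
\Phi(\forall a.A)&=\forall a.\ \p{name}\ a\supset\Phi A\\
\Phi(y=\p{var}(a,\vec x))&=(y=a\,\vec x)&
\Phi(\exists a.A)&=\exists a.\ \p{name}\ a\land\Phi A\\
\Phi(y=\ab ax)&=\p{abst}\ a\ x\ y&
\Phi(\new a.A)&=\nabla a.\Phi A\\
\Phi(a\fr x)&=\p{fresh}\ a\ x
\end{align*}
\[
\Phi(y=(a\ b)\cdot x)=\exists u,v,w.\ \p{abst}\ b\ x\ u\land
\p{abst}\ a\ u\ w\land\p{abst}\ a\ y\ v\land\p{abst}\ b\ v\ w.
\]
The last line expresses $\ab a\ab bx=\ab b\ab ay$, which is equivalent in
\N{} to $y=(a\ b)\cdot x$. Treating swapping and abstraction as relations
is Gacek's device for terms that are not name-restricted \cite{gacek}.
We apply it to all terms, so no raising is needed and $\Phi A$ has linear
size.

The translation $\Psi$ applies to formulas whose variables and terms have
admissible types. Nominal constants become name variables. By
Lemma~\ref{lem:lib}, each term $t$ has a value $\den t$ definable in \N:
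\begin{gather*}
\den x=x\qquad\den a=\eta(a)\qquad\den{c\,\vec t}=c(\den{\vec t})\qquad
\den{t\,u}=\den t\at\den u\\
y=\den{\lambda x.t}\quad\text{iff}\quad
\new a.\ \exists x.\ x=\eta(a)\land y=\ab a\den t .
\end{gather*}
The last line defines a unique $y$ by the some/any property. On formulas
in normal form, put
\begin{gather*}
\Psi(p\,\vec t)=p(\den{\vec t})\qquad
\Psi(\vec s\unrhd\vec t)=\exists\vec a.\ \textstyle\bigwedge_i
\den{s_i}=\ab{\vec a}\den{t_i}\\
\Psi(\nabla x.B)=\new a.\ \exists x.\ x=\eta(a)\land\Psi B,
\end{gather*}
and let $\Psi$ commute with everything else. Officially, each $\den t$ is
eliminated by naming its subterms with existential quantifiers. Both
translations act on definitions by translating the bodies. Unless stated
otherwise, \G{} is used with the definitions $\Phi\D$.

\subsection{Examples}

After trivial equations and a redundant $\p{name}$ hypothesis are
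removed, $\Phi$ maps the first formula of the introduction to the
second. In the other direction, consider evaluation of an application in
full higher-order abstract syntax:
\[
\p{eval}\ (\p{app}\ M\ N)\ V\triangleq\exists R.\
\p{eval}\ M\ (\p{lam}\ R)\land\p{eval}\ (R\,N)\ V .
\]
Its translation simplifies to the $\alpha$Prolog clause
\[
\p{eval}(\p{app}(M,N),V)\ent\exists R,P.\ \p{eval}(M,\p{lam}(R))\land
\p{ap}(R,N,P)\land\p{eval}(P,V).
\]

The next example shows why Pitts's axioms and freeness are not enough.
Consider the sentence
\[
\forall x,a,b.\ a\fr b\supset\exists y.\ a\fr y\land
\forall c.(c\fr x\land c\fr b\supset c\fr y),
\]
where $x$ and $y$ have a base type with no constructors. Its translation
is provable in \Gw{} without hypotheses. Obtain $X$ with
$\p{abst}\ a\ x\ X$, take $y=X\,b$, and use Lemma~\ref{lem:inst}. Yet the
sentence fails if the type is interpreted as the nominal set of pairs of
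distinct names. The reason is that \G{} can identify two names in a term,
which swapping cannot do. Such renamings also underlie the models in
\cite{dg}. In \N{} they are supplied by $\p{ap}$ and structural
induction.

\subsection{Correctness}

The first two lemmas hold in \G{} for every signature, and in \Gw{} for
weak signatures.

\begin{lemma}\label{lem:interp}
If \N{} proves the sentence $A$, then $\Phi W\vdash\Phi A$ is derivable.
\end{lemma}
\begin{proof}
On nominal-free formulas \G{} contains intuitionistic first-order logic
with equality. By Lemma~\ref{lem:gax}(1), $\Phi$ respects the definition
of $\new$. So $\Phi$ is a relative interpretation of a first-order
theory, provided that the translated function symbols are total and
functional and the translated axioms are provable.

Totality, functionality and freeness are expressed by implications
between coherent formulas. So are Pitts's axioms, apart from the one for
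$\new$ and the equivariance of predicates. All of these implications are
true of normal $\lambda$-terms, with or without eigenvariables, when
names are nominal constants. Hence Lemma~\ref{lem:inst} proves them. The
same lemma reduces equivariance of $p$ to initial sequents
$p\,\vec t\vdash p\,((a\ b).\vec t)$. The axioms for definitions follow
from Lemma~\ref{lem:gax}(2), since $\Phi$ commutes with substituting
formulas for predicates in flat formulas. Structural induction follows
from $W$ by Lemma~\ref{lem:lib}.
\end{proof}

\begin{lemma}\label{lem:round}
For nominal-free $B$ in the domain of $\Psi$, the sequent
$\Phi W\vdash\Phi\Psi B\equiv B$ is derivable. This remains so when
nominal-free formulas are substituted on both sides for the occurrences
of predicates that come from $B$.
\end{lemma}
\begin{proof}
The formula $f\,u=r$ is an invariant for the translated clauses of
$\p{ap}$, by Lemma~\ref{lem:inst}. So $\p{ap}\ f\ u\ r$ implies $f\,u=r$.
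The converse follows because $\p{ap}$ is total, by Lemmas~\ref{lem:lib}
and~\ref{lem:interp}. For $a$ satisfying $\p{name}$,
Lemma~\ref{lem:inst} gives $\Phi(x=\eta(a))\equiv(x=a)$.

Now $\Phi(y=\den t)\equiv(y=t)$ by induction on $t$. The case of
$\lambda a.t$ uses $(\nabla a.\,\p{abst}\ a\ t\ y)\equiv(y=\lambda a.t)$,
which follows from Lemmas~\ref{lem:gax}(1) and~\ref{lem:inst}. Thus
$\Phi\Psi(p\,\vec t)$ is equivalent to
$\exists\vec y.\ \vec y=\vec t\land p\,\vec y$, whatever formula stands
for $p$. Likewise $\Phi\Psi(\vec s\unrhd\vec t)$ is equivalent to a
coherent formula saying that $\vec s$ arises from $\vec t$ by abstracting
a list of nominal constants. A repeated constant in this list is
abstracted vacuously at its outer occurrence, and can be replaced there
by a new one. So this formula is equivalent to $\vec s\unrhd\vec t$ by
Lemma~\ref{lem:inst}. An induction on $B$ completes the proof.
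\end{proof}

For the rest of this subsection the signature is weak, so $\eta(a)=a$.
The main task is to justify ${\unrhd}\mathcal L$ in \N. This rule has a
premise for each syntactic solution. We must prove in \N{} that all
values satisfying the principal formula come from such solutions,
although \N{} has models whose elements are not terms.

Write $w\{a\mapsto b\}$ for $(\ab aw)\at b$. By the clauses for $\p{ap}$,
this operation replaces $a$ by $b$ on names. It commutes with
constructors, and with abstraction of any name other than $a$ and $b$.
Let $I,K$ be disjoint lists of distinct names and let $f:I\to K$ preserve
sorts. Write $f\cdot w$ for the result of renaming each $i\in I$ to
$f(i)$ in turn. This is the value of $\ab Iw$ applied to the list $f(I)$.

\begin{lemma}\label{lem:ren}
\N{} proves the following.
\begin{enumerate}
\item $w\{a\mapsto a\}=w$, and $w\{a\mapsto b\}=w$ if $a\fr w$. Also
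$(h\at u)\{a\mapsto b\}=h\{a\mapsto b\}\at u\{a\mapsto b\}$.
\item $\p{ht}(w\{a\mapsto b\},n)\equiv\p{ht}(w,n)$.
\item If $f,g:I\to K$ and $f\cdot w=g\cdot w$, then $i\fr w$ whenever
$f(i)\ne g(i)$.
\item Let $f:I\to K$ and $g:J\to K$. Let $P$ contain one name for each
pair $(i,j)$ with $f(i)=g(j)$, with projections $p:P\to I$ and
$q:P\to J$. Let $I,J,K,P$ be disjoint. Suppose $J,K,P$ are fresh for $w$,
that $I,K,P$ are fresh for $w'$, and that $f\cdot w=g\cdot w'$. Then
$w=p\cdot r$ and $w'=q\cdot r$ for some $r$ for which $I,J,K$ are fresh.
\end{enumerate}
\end{lemma}
\begin{proof}
Use structural induction on $w$, choosing bound names fresh for all the
names mentioned. For the last equation of (1), write $h=\ab ew$ with $e$
fresh for $a,b,u$. In (4), quantify over $w'$ in the induction formula.
Renaming preserves the head constructor, so $w$ and $w'$ have the same
one. Two abstractions can be written with the same fresh bound name. The
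constructor and abstraction cases therefore follow componentwise.

When $w$ is a name, (1)--(3) are checked by cases on equality of names.
For (4), if $w\in I$ then $g\cdot w'\in K$. As $w'\notin K$, we have
$w'\in J$, and we take for $r$ the name of the pair $(w,w')$. If
$w\notin I$ then $g\cdot w'=w\notin K$. So $w'\notin J$ and $w'=w$, and we
take $r=w$.
\end{proof}

\begin{lemma}\label{lem:subst}
\N{} proves that $\den t$ is invariant under $\beta\eta$-conversion and
that $\den{t[u/x]}=\den t[\den u/x]$.
\end{lemma}
\begin{proof}
The equation is proved for terms that need not be normal, by induction on
$t$ with bound names chosen fresh. The $\eta$-rule follows from
$w\{a\mapsto a\}=w$. By Lemma~\ref{lem:ren}(1) and induction on $t$,
renaming $\den t$ is the same as renaming the values of all its free
variables. Take $a$ fresh for $b$ and for the free variables of
$\lambda x.t$. Then
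$\den{\lambda x.t}\at b=(\den t[a/x])\{a\mapsto b\}=\den t[b/x]$, which
gives the $\beta$-rule.
\end{proof}

Call an equation \emph{simple} if it is nominal-free and its free
variables are applied only to bound variables, which need not be
distinct. The next proof runs a variant of pattern unification
\cite{miller} inside \N. Solving flexible pairs by equalizers and
pullbacks is known for patterns \cite{va}; here the argument lists may
have repetitions.

\begin{lemma}\label{lem:unif}
Every finite set $E$ of simple equations in the variables $\vec x$ has a
finite set $\Theta$ of nominal-free unifiers such that \N{} proves
\[
\textstyle\bigwedge\Psi E\supset\bigvee_{\theta\in\Theta}
\exists\vec y_\theta.\ \vec x=\den{\vec x\theta},
\]
where $\vec y_\theta$ lists the free variables of $\vec x\theta$.
\end{lemma}
\begin{proof}
We transform $E$ by steps with finitely many alternatives. For each step
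we show in \N{} that any values satisfying $E$ have the form prescribed by
one alternative. By Lemma~\ref{lem:subst}, the new variables then satisfy
the transformed equations, which are again simple.

Select an equation $\lambda\vec z.u=\lambda\vec z.v$ with $u,v$ of base
type. Interpret $\vec z$ by distinct fresh names $K$. A \emph{flexible}
term, one headed by a free variable, has the form $X\,f(I)$ for some
$f:I\to K$. Taking the names $I$ fresh, we can write $X=\ab Iw$. Then $K$
is fresh for $w$, and the term has value $f\cdot w$. Up to symmetry there
are four cases.

(a) Neither side is flexible. If the heads differ, freeness or the
distinctness of $K$ gives a contradiction, and there are no alternatives.
Otherwise replace the equation by the equations between the arguments.

(b) The equation is $X\,f(I)=X\,g(I)$. Let $I'$ list the $i$ with
$f(i)=g(i)$, and substitute $\lambda I.H\,I'$ for $X$, with $H$ new. This
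solves the equation. By Lemma~\ref{lem:ren}(3), the value $H=\ab{I'}w$ is
a witness.

(c) The equation is $X\,f(I)=v$, where $v$ is not flexible and contains
$X$. Then $f\cdot w$ has a proper subterm $g\cdot w$, where $g$ may also
take values among the bound names of $v$. By Lemma~\ref{lem:ren}(2) and
monotonicity of $\p{ht}$, we get
$\p{ht}(w,\mathsf s\,n)\supset\p{ht}(w,n)$. Induction on $n$ now
contradicts $W$, and there are no alternatives.

(d) The equation is $X\,f(I)=v$, where $X$ does not occur in $v$. We
solve it by recursion on $v$. In each alternative the number of variables
drops by one, the variables of $v$ are left alone or replaced by flexible
terms with new heads, and no other variable except $X$ is touched.
\begin{itemize}
\item If $v=Y\,g(J)$, substitute $\lambda I.H\,p(P)$ for $X$ and
$\lambda J.H\,q(P)$ for $Y$. By Lemma~\ref{lem:ren}(4), the value
$H=\ab Pr$ is a witness.
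\item If $v$ is a bound variable, then $w$ is a name outside $K$ with
$f\cdot w\in K$, so $w\in I$. The alternatives substitute $\lambda I.i$
for $X$, one for each $i$ with $f(i)=v$.
\item If $v=c\,v_1\cdots v_n$, then $w=c(w_1,\dots,w_n)$ by freeness and
case analysis on $w$. Substitute $\lambda I.c\,(X_1I)\cdots(X_nI)$ for
$X$, with witnesses $X_j=\ab Iw_j$. This adds $n-1$ variables. Solve the
$n$ resulting equations in turn. Solving one does not change the size of
the later $v_j$ or introduce $X_j$ into them, so the recursion applies.
It removes $n$ variables in all.
\end{itemize}
Here the size of a term counts heads and ignores the arguments of free
variables. Steps (a) and (b) reduce the total size without adding
variables, and step (d) reduces the number of variables. So the
transformation terminates. Let $\Theta$ consist of the composite
substitutions along the branches on which $E$ becomes empty.
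\end{proof}

For a formula $B$ with support $\vec c$, put $B^*=\new\vec c.\Psi B$.

\begin{lemma}\label{lem:cover}
Let $\vec s\unrhd\vec t$ have its free variables among $\vec x$. It has a
finite set $\Theta$ of solutions such that \N{} proves
\[
(\vec s\unrhd\vec t)^*\supset\bigvee_{\theta\in\Theta}
\exists\vec y_\theta,\vec d_\theta.\ \p{distinct}(\vec d_\theta)\land
\vec d_\theta\fr\vec y_\theta\land\vec x=\den{\vec x\theta},
\]
where $\vec y_\theta$ and $\vec d_\theta$ list the free variables and the
nominal constants of $\vec x\theta$.
\end{lemma}
\begin{proof}
Argue in \N. Interpret the support $\vec c$ of $\vec s\unrhd\vec t$ by
distinct names fresh for $\vec x$. We have names $\vec a$ with
$\den{s_i}=\ab{\vec a}\den{t_i}$ for all $i$. As in
Lemma~\ref{lem:round}, we may take them to be distinct.

A variable whose target is a nominal type has a value $\ab{\vec z}e$,
where $e$ is a name. Either $e$ is one of the $\vec z$, or the value is
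the constant function returning $e$, and then $e$ is not among $\vec c$.
Split into finitely many cases according to these possibilities and the
equalities among $\vec a$, $\vec c$ and the returned names. In each case
let $\vec d$ list, without repetition, the returned names and members of
$\vec a$ that are not among $\vec c$. Regard them as new nominal
constants.

Let $\theta_0$ send each variable with nominal target to the projection
or constant function just found. Let it send every other $x$ to
$x'\,\vec d$, and give $x'$ the value $\ab{\vec d}x$. Then
$\vec x=\den{\vec x\theta_0}$, and $\vec c,\vec d$ are distinct and fresh
for $\vec x'$. So $\vec x'$ satisfies the equations
\[
\lambda\vec c\,\vec d.\ s_i[\theta_0]=
\lambda\vec c\,\vec d.\ \lambda\vec a.\ t_i[\theta_0].
\]
These equations are simple. Indeed, no constant and no remaining free
variable has a nominal target, so every subterm of nominal type is a
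bound variable.

Lemma~\ref{lem:unif} gives, in each of finitely many cases, a
nominal-free unifier $\theta_1$ and values $\vec y$ with
$\vec x'=\den{\vec x'\theta_1}$. The composite $\theta_0\theta_1$ avoids
$\vec c$ and solves $\vec s\unrhd\vec t$. Finally, swap $\vec d$ with
entirely fresh names in $\vec y$. This fixes $\vec x'$, so by
equivariance we may assume $\vec d\fr\vec y$. Lemma~\ref{lem:subst} gives
$\vec x=\den{\vec x\theta_0\theta_1}$.
\end{proof}

\begin{theorem}\label{thm:weak}
Let the signature be weak. A sentence $A$ is provable in \N{} if and only
if $\Phi W\vdash\Phi A$ is derivable in \Gw. Moreover, \N{} proves
$\Psi\Phi A\equiv A$.
\end{theorem}
\begin{proof}
The forward direction is Lemma~\ref{lem:interp}. For the last claim, note
that $\Psi(\p{abst}\ a\ x\ y)$ is equivalent to
$\exists b.\ \ab ee=\ab ba\land y=\ab bx$, and hence to $y=\ab ax$.
Similarly, $\Psi(\p{name}\ a)$ is provable and $\Psi(\p{fresh}\ a\ x)$ is
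equivalent to $a\fr x$. The claim follows for all flat atoms, and then
for all formulas by induction. The argument is unaffected if formulas are
substituted for predicates.

For the backward direction it now suffices to show that, whenever
$\Sigma:\Gamma\vdash C$ is derivable, \N{} proves
$\forall\Sigma.\ \bigwedge\Gamma^*\supset C^*$. We use induction on the
derivation.

Initial sequents and the $\nabla$ rules are sound because
$\new$-quantifiers can be renamed and exchanged, and dropped when
vacuous. For the propositional rules, cut, $\forall\mathcal L$,
$\exists\mathcal R$ and ${\unrhd}\mathcal R$, choose distinct names,
fresh for $\Sigma$, for all the nominal constants involved. Each $B^*$ is
then equivalent to $\Psi B$. By Lemma~\ref{lem:subst}, the rule becomes a
valid inference of \N.

For $\forall\mathcal R$ and $\exists\mathcal L$, choose such names for the
support $\vec c$ of the principal formula. Given a value $x$ for the
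quantified variable, instantiate the eigenvariable $h$ of the premise
with $\ab{\vec c}x$. Then $\vec c\fr h$ and $\den{h\,\vec c}=x$, so the
premise applies.

Unfolding is sound by $\Psi\Phi A\equiv A$. The premises of an induction
or coinduction with invariants $\vec S$ give the antecedent of the
corresponding scheme of \N{} for $\Psi\vec S$.

For ${\unrhd}\mathcal L$, apply Lemma~\ref{lem:cover} and consider the
disjunct for $\theta$. The names $\vec d_\theta$ are distinct and fresh
for $\vec y_\theta$, and $\vec x=\den{\vec x\theta}$. By the some/any
property and Lemma~\ref{lem:subst}, $(B\cas\theta)^*$ is equivalent to
$B^*$ for each formula $B$ of the sequent. The induction hypothesis for
the premise indexed by $\theta$ gives the conclusion. Only finitely many
premises are used, so we obtain a finite proof in \N.
\end{proof}

\subsection{Extending the correspondence to all of \G}

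We now allow any signature, and we allow derivations to use variables of
all simple types. It is known that ${\unrhd}\mathcal L$ and its
predecessors can then require infinitely many premises \cite{mm}. We show
that this gives exactly the strength of the $\omega$-rule. The first
lemma uses the well-known description of Church numerals as the functions
that commute with the successor.

\begin{lemma}\label{lem:omega}
Let $B$ be nominal-free, with free variables $\vec x$ of admissible
types. If $\Phi W\vdash B[\theta]$ is derivable in \G{} for all closed
$\theta$, then so is $\Phi W\vdash\forall\vec x.B$.
\end{lemma}
\begin{proof}
With $F:\p{nat}\to\p{nat}$, consider the coherent formula
\[
S(n)=\exists F.\ \big(\lambda x.F\,(\mathsf s\,x)\big)=
\big(\lambda x.\mathsf s\,(F\,x)\big)\land F\,\mathsf z=n .
\]
We have $S(\mathsf z)$, using the identity function. We have
$S(n)\supset S(\mathsf s\,n)$, using $\lambda x.\mathsf s\,(F\,x)$ and
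Lemma~\ref{lem:inst}. Induction on $\p{ht}$, with $S$ as the invariant at
type $\p{nat}$ and $\top$ at the other types, derives
$\Phi W\vdash\forall n.S(n)$.

Every true instance of $S(n)$ has a numeral for $n$. Indeed, let
$F=\lambda x.w$ be normal with $w[\mathsf s\,x/x]=\mathsf s\,w$.
Comparing heads, either $w=x$, or $w=\mathsf s\,w'$ where $w'$ satisfies
the same equation. So $w=\mathsf s^kx$ for some $k$.

From $\Phi W$ we obtain $n_i$ with $\p{ht}\ x_i\ n_i$ and $S(n_i)$. By
Lemma~\ref{lem:inst}, it suffices to derive
$\forall\vec x.\ \bigwedge_i\p{ht}\ x_i\ k_i\supset B$ from $\Phi W$ for
all numerals $\vec k$. Unfolding $\p{ht}\ x_i\ k_i$ finitely often gives
a coherent formula that describes $x_i$ completely by constructors and
names. Each of its true instances therefore has a closed term for $x_i$.
A second use of Lemma~\ref{lem:inst} finishes the proof.
\end{proof}

For the converse we interpret sequents by their closed instances, as is
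done in the consistency proofs of Tiu \cite{tiu} and Guermond
\cite{guermond}. We take values in the algebra $\mathcal L$ of
Section~\ref{sec:omega}. For a closed formula $B$ of \G, define
$|B|\in\mathcal L$ as follows.
\begin{itemize}
\item $|p\,\vec t|=p\ab{\vec t}$, and $|\vec s\unrhd\vec t|$ is $\top$ if
the nominal abstraction holds and $\bot$ otherwise.
\item Propositional connectives are interpreted by themselves.
\item $|\forall x.B|$ and $|\exists x.B|$ are the infimum and supremum of
$|B[t/x]|$ over closed $t$.
\item $|\nabla x.B|=|B[c/x]|$ for any $c\notin\supp(B)$.
\end{itemize}

\begin{lemma}\label{lem:def}
These values exist and are invariant under permutations. For each
nominal-free $B(\vec x)$ there is a nominal formula $B^\dagger(\vec e)$,
with $\vec e$ of sort $\p{nat}$, such that
$|B[\vec t/\vec x]|=B^\dagger\ab{\gn{\vec t}}$ for all closed $\vec t$.
\end{lemma}
\begin{proof}
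Every closed formula is an instance of a nominal-free one, so we may
prove all the claims together by induction on nominal-free $B$. A nominal
abstraction is a computable relation on numbers, so it has a decided
definition. For $B=p\,\vec u$, take
\[
B^\dagger=\exists\vec e\,',\vec y.\ V(\vec e,\vec e\,')\land
\p{code}(\vec e\,',\vec y)\land p(\vec y),
\]
where the decided formula $V$ computes the numbers of
$\vec u[\vec t/\vec x]$ from those of $\vec t$. By \eqref{eq:inf}, an
instance of $B^\dagger$ is the supremum of the values of the permutations
of $B[\vec t/\vec x]$, and these values are all equal. Propositional
connectives are translated by themselves. For $\forall$ and $\exists$,
quantify over the numbers of closed terms of the given type and use
\eqref{eq:inf}. For $\nabla$, compute the number of the first nominal
constant of the given type that is absent from $\vec t$. The choice of
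constant is immaterial by invariance for the body.
\end{proof}

\begin{theorem}\label{thm:full}
For every signature, a sentence $A$ is provable in \Nw{} if and only if
$\Phi W\vdash\Phi A$ is derivable in \G.
\end{theorem}
\begin{proof}
In the forward direction we add the $\omega$-rule to the proof of
Lemma~\ref{lem:interp}. The translation of a ground instance
$A\ab{\vec t}$ yields $(\Phi A)[\vec t/\vec x]$. To see this, open its
$\nabla$-quantifiers and prove the atoms that describe $\vec t$ by right
rules. A closed instance that violates a $\p{name}$ guard is proved by
${\unrhd}\mathcal L$ with no premises. So Lemma~\ref{lem:omega} applies.

For the backward direction, let $S$ be a closed nominal-free invariant.
Define
\[
S^\circ(\vec y)=\exists\vec e.\ T(\vec e)\land\p{code}(\vec e,\vec y)
\land(S\,\vec x)^\dagger(\vec e),
\]
where the decided formula $T$ says that $\vec e$ has the form
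$\gn{\vec t}$ at the right types. Then
$S^\circ\ab{\vec t}=|S\,\vec t|$ by Lemma~\ref{lem:def}. Induction on
flat $A$ gives
\begin{equation}\label{eq:val}
\big|(\Phi A)[\vec S/\vec p][\vec t/\vec x]\big|=
A[\vec S^\circ/\vec p]\ab{\vec t},
\end{equation}
where the list $\vec p$ may be empty and name variables receive nominal
constants. Atoms other than predicates are decided and have the same
truth value on both sides. Quantifiers are handled by \eqref{eq:inf}.

We show by induction on a derivation of $\Sigma:\Gamma\vdash C$ that
$\bigwedge|\Gamma\cas\theta|\le|C\cas\theta|$ for every $\theta$ that
assigns closed terms to $\Sigma$. By invariance, we may assume that
$\theta$ avoids the nominal constants of the conclusion, and of the
witness, new constant or cut formula if there is one. The initial and
$\nabla$ rules are sound by invariance. The propositional rules, cut,
$\forall\mathcal L$, $\exists\mathcal R$ and ${\unrhd}\mathcal R$ are
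sound by the definition of the values.

For $\forall\mathcal R$ and $\exists\mathcal L$ with raised variable
$h\,\vec c$, and for any closed $t$, extend $\theta$ by
$\lambda\vec c.t/h$. The premise then gives the required inequality for
the instance at $t$. For $\exists\mathcal L$ we also use that meets
distribute over existing suprema in a Heyting algebra. For
${\unrhd}\mathcal L$, either $\theta$ is not a solution and the principal
formula has value $\bot$, or $\theta$ itself indexes a premise.

Unfolding is sound by \eqref{eq:val}. For an induction, \eqref{eq:val}
turns the additional premises into all ground instances of
$A_i[\vec S^\circ/\vec p]\supset S_i^\circ$. The $\omega$-rule and the
induction scheme then give $|p_j\,\vec t|\le|S_j\,\vec t|$. Coinduction
is dual.

Finally, a derivation of $\Phi W\vdash\Phi A$ gives $W\le A$ in
$\mathcal L$ by \eqref{eq:val}, and $W=\top$.
\end{proof}

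Both theorems can also be read starting from \G.

\begin{corollary}\label{cor:rev}
Let $\mathcal E$ be a set of definitions of \G{} and $B$ a closed
nominal-free formula, all in the domain of $\Psi$. Let $\D$ consist of
the library and $\Psi\mathcal E$. Then $\Phi W\vdash B$ is derivable in
\G{} from $\mathcal E$ and the translated library if and only if \Nw{}
proves $\Psi B$. For weak signatures the same holds of \Gw{} and \N.
Moreover, \Nw{} proves $\Psi\Phi A\equiv A$ for every sentence $A$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:round}, the axioms for $\mathcal E$ and for
$\Phi\Psi\mathcal E$ are equivalent under $\Phi W$. By
Lemma~\ref{lem:gax}(2), the two sets of definitions therefore derive the
same sequents under $\Phi W$. Now apply Theorem~\ref{thm:full} or
Theorem~\ref{thm:weak} to $\Psi B$, and use $\Phi\Psi B\equiv B$. The
last claim follows from $\Phi\Psi\Phi A\equiv\Phi A$ and
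Theorem~\ref{thm:full}.
\end{proof}

\begin{corollary}\label{cor:herbrand}
(1) Suppose every predicate is defined inductively, without $\supset$ or
$\forall$, as in an $\alpha$Prolog program. Then $\Phi W\vdash\Phi A$ is
derivable in \G{} if and only if $A$ is true in the least Herbrand model.
(2) With the library and one undefined predicate on $\p{nat}$,
derivability in \G{} is $\Pi^1_1$-complete. Hence no computable
translation into a recursively enumerable logic both preserves and
reflects it.
\end{corollary}
\begin{proof}
(1) The least Herbrand model satisfies \Nw. By Theorem~\ref{thm:full} it
suffices to show that every predicate is decided, and we do this block by
block. True atoms are proved by finitely many unfoldings. The true atoms
of $p_i$ form an equivariant, recursively enumerable set. Using
$\p{code}$, this set is defined by a decided formula $S_i$. The
antecedent of the induction scheme for $\vec S$ is decided and true, so
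it is provable. Thus $p_i$ provably implies $S_i$, and the false atoms
are refuted.

(2) Derivability is the least fixed point of a monotone arithmetical
operator, so it is $\Pi^1_1$. For a computable relation $\prec$ on
numbers, consider
\[
\big(\forall n.\ (\forall m.\ m\prec n\supset q(m))\supset q(n)\big)
\supset\forall n.\ q(n).
\]
If $\prec$ is well-founded, \Nw{} proves this by \eqref{eq:inf} and an
external induction along $\prec$. Otherwise the sentence is false in
\Hb{} when $q$ denotes the well-founded part. Well-foundedness of
computable relations is $\Pi^1_1$-complete, and
Theorem~\ref{thm:full} applies.
\end{proof}

Weakness cannot be dropped from Theorem~\ref{thm:weak} even if
derivations use only admissible types. Take a nominal base type with one
binary and two nullary constants, and a second-order equation $s=t$ over
it. If the equation has no unifier, then $\forall\vec F.\ s=t\supset\bot$
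has a finite derivation. If it has one, the formula is false in \Hb{}
and is not derivable from $\Phi W$. Unifiability is recursively
enumerable but undecidable \cite{goldfarb}, so these theorems are not
recursively enumerable. Miller and Viel \cite{mv} prove a related
undecidability result for logics with a left rule for equality.

\section{Logic Programs}
\label{sec:lp}

We return to the setting of \cite{gacek}. Goals of $\alpha$Prolog are
built from atoms by $\top,\land,\lor,\exists,\new$, and its clauses have
the form $\new\vec a.\forall\vec X.[p(\vec t)\ent G]$. Such a clause may
be used with any distinct names for $\vec a$ and any ground terms for
$\vec X$. We use the full language, in which variables of name sort may
occur in abstractions, swappings and freshness constraints.

Goals of \Gm{} are built from predicates and equations by
$\top,\land,\lor,\exists,\nabla$, and its clauses have the form
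$\forall\vec x.[(\nabla\vec z.p\,\vec t)\triangleq B]$. Such a clause may
be used with distinct nominal constants for $\vec z$ that do not occur in
the terms chosen for $\vec x$. Derivations use right rules only.

We measure size by counting symbols other than type annotations. Input
$\lambda$-terms are in long normal form, as in \cite{gacek}, and output
terms need not be $\eta$-expanded.

\begin{theorem}\label{thm:lp}
Fix a signature, weak or not, and a bound on the arities of predicates.
There are translations of linear size from $\alpha$Prolog programs and
goals to \Gm, and from \Gm{} programs and goals with admissible types to
$\alpha$Prolog. Each preserves and reflects derivability.
\end{theorem}
\begin{proof}
In both languages, a closed goal is derivable exactly when it is true in
\Hb{} under the least interpretation closed under the clauses. For
$\alpha$Prolog see \cite{cu,gacek}. For \Gm, the right rules are the
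truth conditions of the connectives together with closure under the
clauses, and the derivable atoms form an equivariant interpretation.

By inspection, $\Phi$ preserves truth in \Hb{} under every equivariant
interpretation of the predicates. So does $\Psi$, once $\p{ap}$ has its
least interpretation. Indeed, the clauses of $\p{ap}$ are true of
application and $\p{ap}$ is total, so it is the graph of application.
Both translations map goals to goals, if in \Gm{} we define $\p{name}$
and $\p{abst}$ by the clauses
$(\nabla z.\p{name}\ z)\triangleq\top$ and
$\forall E.[(\nabla z.\p{abst}\ z\ (E\,z)\ E)\triangleq\top]$.

Translate the $\alpha$Prolog clause
$\new\vec a.\forall\vec X.[p(\vec t)\ent G]$ to
\[
\forall\vec y.\big[p\,\vec y\triangleq\exists\vec a.\ \p{dist}\ \vec a
\land\Phi(\exists\vec X.\ \vec y=\vec t\land G)\big],
\qquad(\nabla\vec z.\p{dist}\ \vec z)\triangleq\top,
\]
where $\p{dist}$ is a new predicate for each clause. Translate the \Gm{}
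clause $\forall\vec x.[(\nabla\vec z.p\,\vec t)\triangleq B]$ to
\[
\forall\vec y.\big[p(\vec y)\ent
\Psi\big(\exists\vec x.\ (\lambda\vec z.t_1,\dots,\lambda\vec z.t_k)
\unrhd\vec y\land B\big)\big],
\]
and add the clauses for $\p{ap}$ at the types needed.

In the second translation, the abstracted constants are only required to
be absent from the instances of the $\lambda\vec z.t_i$. If they occur
in the values of $\vec x$, swap them there with new constants. This
changes neither those instances nor the truth of $B$. Hence each
translated clause imposes the same closure condition as the original,
and the least interpretations agree. Translate a goal after binding its
free names or nominal constants by $\new$ or $\nabla$.

Each input symbol contributes a bounded amount of output. The one list
that is copied is $\vec z$, and it is copied a bounded number of times.
A free variable with $n$ arguments requires $O(n)$ instances of $\p{ap}$
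outside the core types, each with one clause. So both translations have
linear size.
\end{proof}

The restriction to admissible types excludes no \Gm{} program whose base
types are inhabited, because one may declare the types of all bound
variables nominal. This does not affect derivability. In a derivation, a
nominal constant of a new nominal type $\vec\sigma\to\beta$ can be
replaced by $\lambda\vec x.t$, where $t$ is a closed term of type $\beta$
in the original signature whose nominal constants are new to the
derivation.

\section{Conclusions and Future Work}
\label{sec:conc}

The agreement between $\new$ and $\nabla$ that Gacek found for logic
programs persists under implication, universal quantification, case
analysis, induction and coinduction. With weak higher-order abstract
syntax the two logics prove the same theorems, and
Lemma~\ref{lem:cover} shows how each case analysis by unification can be
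carried out with first-order nominal axioms. With unrestricted types,
case analysis in \G{} adds precisely the $\omega$-rule. This answers the
question about traditional nominal logic for \G. A faithful translation
of full higher-order abstract syntax exists, and its target can be
finitary for logic programs but not for arbitrary formulas.

Our results about reasoning depend on the library and on the hypothesis
$\Phi W$. Some matching assumption is needed, since the example of
Section~\ref{sec:trans} shows that \G{} proves more than Pitts's axioms
and freeness provide. We have not characterized \G{} without $\Phi W$,
where eigenvariables need not denote finite terms. Nor have we
characterized the recursively enumerable part of \G{} that Abella
implements for full higher-order abstract syntax.

Finally, Theorem~\ref{thm:lp} concerns size and not running time. Our
translation avoids raising by using predicates with $\nabla$ in the head.
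Gacek's translation often avoids those predicates, and its relation to
the reduction of nominal unification to pattern unification \cite{lv}
may make it the better one to execute. It would be useful to know whether
a translation can have both advantages.

\end{document}
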